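\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\Step}[1]{\medskip\noindent{\it Step #1.}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\trdeg}{trdeg}

\title[The Grothendieck--Serre Principle for Homogeneous Spaces]{On The Failure of The Grothendieck--Serre Principle for Homogeneous Spaces and Gerbes}
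\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a regular local ring with fraction field $K$. We prove that a homogeneous space of $\SL_N$ over $R$ with connected semisimple stabilizers can have a $K$-point and no $R$-point. Equivalently, a semisimple gerbe which is neutral over $K$ need not be neutral over $R$. This happens over every $R$ of mixed characteristic $(0,p)$ which is essentially of finite type over $\Z$, contains a primitive $p$-th root of unity and has transcendence degree at least $11$, and it persists over finite covers of degree prime to $p$. As a consequence, some quotients of split reductive groups by split semisimple subgroups have no smooth equivariant compactification over $\Z_p$. For $p=2$, we also give an example in the Witt group of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a regular local ring with fraction field $K$, let $G$ be a reductive group scheme over $R$, and let $X$ be a smooth homogeneous space of $G$. We say that $X$ satisfies the \emph{Grothendieck--Serre principle} if
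\begin{equation}\label{EQ:principle}
X(K)\neq\emptyset\quad\Longrightarrow\quad X(R)\neq\emptyset .
\end{equation}
The Grothendieck--Serre conjecture is the assertion that \eqref{EQ:principle} holds when the stabilizers are trivial, that is, when $X$ is a torsor.

That conjecture was proved by Nisnevich \cite{Nis} and Guo \cite{Guo} when $\dim R=1$, by Fedorov and Panin \cite{FP}, \cite{Pan20} when $R$ contains a field, and recently by Liu \cite{Liu} for all unramified $R$. For ramified rings of small dimension, cases involving classical groups were obtained from the Gersten--Witt complex by Bayer-Fluckiger, First and Parimala \cite{BFP} and by First \cite{First}. See \cite{Ces} for a survey.

The principle is not confined to torsors. Colliot-Th\'el\`ene \cite{CT} and Panin \cite{Pan09} conjectured it for parabolic stabilizers. For quadrics, Panin \cite{Pan09} proved it when $R$ contains $\Q$, and Tursunbaev \cite{Tur} whenever $2\in R^\times$. Florence \cite{Flo} proved it for arbitrary stabilizers when $R=k[[t]]$, the field $k$ has characteristic $0$ and $X$ is defined over $k$; see also \cite{FG}. For the group $G=\SL_N$, which has no nontrivial torsors over local rings, \eqref{EQ:principle} says that the gerbe $[X/G]$ is neutral as soon as its generic fiber is neutral. For $\mathbb{G}_m$-gerbes, this is the injectivity of $\Br R\to \Br K$, due to Auslander and Goldman \cite{AG}.

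It is therefore natural to ask whether \eqref{EQ:principle} holds whenever the stabilizers are connected and reductive. Such a statement would contain both the Grothendieck--Serre conjecture and its counterpart for non-abelian $\HH^2$. In this work we show that it is false, in every positive residue characteristic.

\begin{thm}\label{TH:main}
Let $p$ be a prime and let $R$ be a regular local ring of mixed characteristic $(0,p)$, essentially of finite type over $\Z$, with fraction field $K$. Suppose that $R$ contains a primitive $p$-th root of unity and $\trdeg_\Q K\geq 11$. Then there are a split semisimple subgroup $H\subseteq \SL_N$ and a smooth affine $R$-scheme $X$ with an $\SL_N$-action, \'etale-locally isomorphic to $\SL_N/H$, such that:
\begin{enumerate}[label=(\roman*)]
\item $X(K)\neq\emptyset$;
\item $X(R')=\emptyset$ for every finite free $R$-algebra $R'$ of rank prime to $p$.
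\end{enumerate}
In particular, the gerbe $[X/\SL_N]$ is neutral over $K$ but not over $R$.
\end{thm}

The ring $R$ can be a discrete valuation ring. It can also have a finite residue field, and then $X$ has points over the henselization of $R$ as well. When $p=2$, the assumption about roots of unity is vacuous, so the theorem applies to unramified rings, such as local rings of $\mathbb{A}^{11}_{\Z}$. The principle thus fails over rings for which the Grothendieck--Serre conjecture is known.

The example has a concrete description. We construct four Azumaya $R$-algebras $A_1,\dots,A_4$ of degree $p^2$ for which there are decompositions
\[
A_i\otimes_R K\cong B_i\otimes_K C_i,\qquad \deg B_i=\deg C_i=p,
\]
with $B_1\otimes B_2\otimes B_3\otimes B_4$ split, whereas no such decompositions exist over $R$. The $B_i$ are symbol algebras, and the relation between them comes from the multiplicativity of symbols in both slots. In characteristic $p$, one slot of a cyclic algebra is additive and the other is multiplicative, and we show that this rules out a relation of the same shape.

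Theorem~\ref{TH:main} has a geometric consequence. Reductive group schemes admit equivariant compactifications, smooth in the adjoint case \cite{Li}, \cite{Nath}, and symmetric varieties have wonderful compactifications away from characteristic $2$ \cite{DS}. In contrast, for every $p$ we find a split reductive group $G$ and a split semisimple subgroup $H$ over $\Z$ such that $G/H$ has no smooth equivariant compactification over any discrete valuation ring of mixed characteristic $(0,p)$; see Corollary~\ref{CR:compactification}.

For $p=2$, the failure of \eqref{EQ:principle} can be seen in the Witt group.

\begin{thm}\label{TH:pfister}
Let $n\geq 2$ and let $R$ be a regular local ring of mixed characteristic $(0,2)$, essentially of finite type over $\Z$, whose fraction field $K$ satisfies $\trdeg_\Q K\geq 2n$. Then there is a nonsingular quadratic form over $R$ which is Witt equivalent to a difference of two $n$-fold Pfister forms over $K$, but not over $R$.
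\end{thm}

When $n=2$, this gives a counterexample to \eqref{EQ:principle} whose generic fiber is a form of the symmetric variety $\SO_6/(\SO_3\times\SO_3)$.

These results limit how far the Grothendieck--Serre conjecture can be extended. They do not settle its ramified case, and they leave \eqref{EQ:principle} undecided for rings containing a field; see Remark~\ref{RM:limits}.

Our tools are classical. The passage from Kummer to Artin--Schreier extensions is taken from \cite{Wat}, \cite{SOS}. Restricting the subalgebras of a division algebra by means of its value group is a standard method \cite{TW}. The application of it closest to ours is due to Chapman \cite{Chap}, who constructed cyclic algebras of degree $p$ with no common subfield and pointed out the contrast with characteristic $0$. Algebras of degree $p$ over maximally complete fields were studied in \cite{AJ}, and the leading coefficient used in Section~\ref{sec:relations} is a simple form of Kato's refined Swan conductor \cite{Kato}.

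Section~\ref{sec:prelim} collects facts about cyclic algebras and iterated Laurent series. In Section~\ref{sec:relations}, we find a constraint on relations between division algebras of degree $p$ in characteristic $p$. The algebras $A_1,\dots,A_4$ are constructed in Section~\ref{sec:algebras}, and Theorem~\ref{TH:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:compactification} concerns compactifications, and Section~\ref{sec:quadratic} contains the proof of Theorem~\ref{TH:pfister}.

\subsection*{Notation}

We fix a prime $p$. Reductive and semisimple group schemes are smooth with connected fibers. Torsors, quotients and cohomology refer to the fppf topology. The Brauer group is written additively, and $[A]$ denotes the class of $A$. The letter $\zeta$ stands for a primitive $p$-th root of unity in characteristic $0$, and $\lambda=\zeta-1$.

\section{Preliminaries}\label{sec:prelim}

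\subsection{Cyclic algebras over fields}\label{subsec:cyclic}

Let $K$ be a field of characteristic $0$ containing $\zeta$. For $a,b\in K^\times$, the symbol algebra $(a,b)$ is generated by $X,Y$ subject to $X^p=a$, $Y^p=b$ and $YX=\zeta XY$. Denote its Brauer class by $\{a,b\}$. This is bimultiplicative and satisfies
\begin{equation}\label{EQ:symbol-rules}
\{a,b\}=-\{b,a\},\qquad \{a,a\}=\{a,-1\};
\end{equation}
see \cite[\S4.7, \S7.1]{GS}.

Let $E$ be a field of characteristic $p$. For $a\in E$ and $b\in E^\times$, the algebra $[a,b)$ is generated by $X,Y$ subject to
\[
X^p-X=a,\qquad Y^p=b,\qquad YX=(X+1)Y.
\]
Every cyclic $E$-algebra of degree $p$ has this form, and $[a,b)$ is split if $T^p-T-a$ has a root in $E$. By \cite[\S9.2]{GS}, there is a group homomorphism
\begin{equation}\label{EQ:psi}
\psi:\Omega^1_E\to \Br E,\qquad a\,\frac{\dd b}{b}\mapsto \text{the class of }[a,b).
\end{equation}
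Its kernel contains $\dd E$, and $(\ker\psi)/\dd E$ is the image of $C^{-1}-1$. Here, $C^{-1}:\Omega^1_E\to\Omega^1_E/\dd E$ is the inverse Cartier operator, which is additive and sends $a\,\dd b/b$ to $a^p\,\dd b/b$.

Over any field, a central simple algebra of degree $p$ becomes cyclic after a finite extension of degree prime to $p$. If it is not split, take the fixed field of a Sylow $p$-subgroup in the Galois closure of a separable maximal subfield.

\subsection{Cyclic algebras in mixed characteristic}\label{subsec:mixed}

As in \cite{Wat}, \cite{SOS}, put
\[
f(T)=\frac{(1+\lambda T)^p-1}{\lambda^p}.
\]
Since $p/\lambda^{p-1}$ lies in $\Z[\zeta]$ and is congruent to $-1$ modulo $\lambda$, the polynomial $f$ is monic with coefficients in $\Z[\zeta]$, and $f\equiv T^p-T\pmod\lambda$. Moreover, $1+\lambda(\zeta T+1)=\zeta(1+\lambda T)$, so $f(\zeta T+1)=f(T)$.

Let $R$ be a local domain of mixed characteristic $(0,p)$ containing $\zeta$, with fraction field $K$. For $x\in R$, the rule $X\mapsto\zeta X+1$ defines an automorphism of order $p$ of $R[X]/(f(X)-x)$. Given $b\in R^\times$, let $[x,b)_R$ be the corresponding crossed product. It is free of rank $p^2$ over $R$, and is generated by $X,Y$ subject to
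\[
f(X)=x,\qquad Y^p=b,\qquad YX=(\zeta X+1)Y.
\]
If $\varphi:R\to E$ is a homomorphism to a field of characteristic $p$, then $\varphi(\zeta)=1$, and hence
\begin{equation}\label{EQ:special}
[x,b)_R\otimes_R E\cong[\varphi(x),\varphi(b)).
\end{equation}
Taking $E$ to be the residue field, we see that $[x,b)_R$ is Azumaya over $R$. Over $K$, we may replace the generator $X$ by $1+\lambda X$, which gives
\begin{equation}\label{EQ:generic}
[x,b)_R\otimes_R K\cong(1+\lambda^px,\,b).
\end{equation}

\subsection{Iterated Laurent series}\label{subsec:laurent}

By a \emph{Laurent field} we mean a field
\[
E=\kappa\ls{t_1}\cdots\ls{t_n},
\]
where $\kappa$ is algebraically closed of characteristic $p$. Order $\Gamma=\Z^n$ lexicographically, the last coordinate being the most significant. The elements of $E$ are the series $\sum_{\gamma\in\Gamma}c_\gamma t^\gamma$ with well-ordered support, and the least exponent defines a henselian valuation $v:E^\times\to\Gamma$ with residue field $\kappa$. The subfield $E^p$ consists of the series supported on $p\Gamma$, so $t_1,\dots,t_n$ is a $p$-basis of $E$. We write $\bar\gamma$ for the image of $\gamma\in\Gamma$ in $\Gamma/p\Gamma$.

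A finite extension $F/E$ of degree $m$ prime to $p$ embeds over $E$ in the Laurent field
\[
E^{(m)}=\kappa\ls{t_1^{1/m}}\cdots\ls{t_n^{1/m}}.
\]
Indeed, $F/E$ is totally ramified by Ostrowski's theorem, and every element of $F$ of value $0$ is an $m$-th power by Hensel's lemma. Thus $F$ is generated by $m$-th roots of monomials.

\begin{dfn}\label{DF:admissible}
Let $R$ be a local domain of characteristic $0$ and let $\tau_1,\dots,\tau_r\in R^\times$. A ring homomorphism $\varphi$ from $R$ to a Laurent field $E$ is \emph{admissible} for $\tau_1,\dots,\tau_r$ if the values $v(\varphi(\tau_j))$ are positive and their images in $\Gamma/p\Gamma$ are linearly independent over $\F_p$.
\end{dfn}

We do not require $\varphi$ to be local. Its existence implies that $p\notin R^\times$. An admissible homomorphism remains admissible when $E$ is enlarged to $E^{(m)}$ with $p\nmid m$, or to $E\ls{s}$.

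\begin{lem}\label{LM:admissible}
Let $R$ be a local domain of mixed characteristic $(0,p)$, essentially of finite type over $\Z$, whose fraction field has transcendence degree $d\geq1$ over $\Q$. Then there are $\tau_1,\dots,\tau_d\in R^\times$ and a homomorphism $\varphi:R\to E$ admissible for them.
\end{lem}

\begin{proof}
Let $\mathfrak p$ be a prime of $R$ minimal over $pR$. It has height $1$, so by the dimension formula, $R/\mathfrak p=\Lambda_{\mathfrak q}$ for a finitely generated $\F_p$-domain $\Lambda$ of dimension $d$ and a prime $\mathfrak q$ of $\Lambda$. Choose a maximal ideal $\mathfrak n\neq\mathfrak q$ such that $\Lambda_{\mathfrak n}$ is regular, and a regular system of parameters $t_1,\dots,t_d\in\mathfrak n$. After adding an element of $\mathfrak n^2\smallsetminus\mathfrak q$ to those $t_j$ which lie in $\mathfrak q$, we may assume that all the $t_j$ are units in $\Lambda_{\mathfrak q}$. Lift them to $\tau_j\in R^\times$. The completion of $\Lambda_{\mathfrak n}$ is $(\Lambda/\mathfrak n)[[t_1,\dots,t_d]]$, so the fraction field of $\Lambda$ embeds in $E=\overline{\F}_p\ls{t_1}\cdots\ls{t_d}$. The resulting map $\varphi:R\to E$ sends $\tau_j$ to $t_j$.
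\end{proof}

\section{Relations Between Division Algebras of Degree $p$}\label{sec:relations}

Throughout this section, $E$ is a Laurent field. Since $v$ is henselian, it extends uniquely to every finite field extension of $E$, and therefore in at most one way to a finite-dimensional division $E$-algebra.

\begin{lem}\label{LM:type}
Let $a_1,b_1,\dots,a_r,b_r\in E^\times$. Suppose that $v(a_j)<0$ for all $j$, and that the $2r$ values $v(a_j),v(b_j)$ are linearly independent in $\Gamma/p\Gamma$. Then $D=[a_1,b_1)\otimes\dots\otimes[a_r,b_r)$ is a division algebra, $v$ extends to $D$, and the value group $\Gamma_D$ satisfies
\[
p\Gamma_D=p\Gamma+\sum_j\big(\Z v(a_j)+\Z v(b_j)\big).
\]
\end{lem}

\begin{proof}
Let $X_j,Y_j$ be the standard generators of $[a_j,b_j)$. The monomials $\prod_jX_j^{k_j}Y_j^{l_j}$ with $0\leq k_j,l_j<p$ form an $E$-basis of $D$. Assign to such a monomial $M$ the weight
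\[
w(M)=\frac1p\sum_j\big(k_jv(a_j)+l_jv(b_j)\big),
\]
and set $w(\sum_Mc_MM)=\min_M\{v(c_M)+w(M)\}$. The weights of the monomials are distinct modulo $\Gamma$, so every nonzero element has exactly one term of least weight.

Since $w(X_j)<0$, the relations $X_j^p=a_j+X_j$ and $Y_jX_j=X_jY_j+Y_j$ differ from $X_j^p=a_j$ and $Y_jX_j=X_jY_j$ by terms of greater weight. Consequently, a product $MM'$ of two monomials consists of one nonzero term of weight $w(M)+w(M')$ and terms of greater weight. It follows that $w(zz')=w(z)+w(z')$ for all nonzero $z,z'\in D$. Thus $D$ has no zero divisors, and $w$ is a valuation with the stated value group.
\end{proof}

For $D$ as in Lemma~\ref{LM:type}, we call the $2r$-dimensional subspace
\[
T(D)=p\Gamma_D/p\Gamma\subseteq\Gamma/p\Gamma
\]
the \emph{type} of $D$. By the uniqueness of the valuation, it does not depend on the presentation of $D$, and
\begin{equation}\label{EQ:monotone}
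D'\subseteq D\quad\Longrightarrow\quad T(D')\subseteq T(D)
\end{equation}
for any two such algebras. The next lemma shows that every cyclic division algebra of degree $p$ has a type.

\begin{lem}\label{LM:normal-form}
Let $B$ be a cyclic division $E$-algebra of degree $p$. Then $B\cong[a,b)$, where $v(a)<0$ and $v(a),v(b)$ are linearly independent in $\Gamma/p\Gamma$.
\end{lem}

\begin{proof}
In every presentation $B\cong[a,b)$ we have $v(a)<0$, for otherwise $T^p-T-a$ has a root in $E$ by Hensel's lemma. We shall use \eqref{EQ:psi} to change the presentation.

\Step{1} Write $b=b_0^p+b'$, where the support of $b'$ is disjoint from $p\Gamma$. Then $\dd b=\dd b'$, and this is nonzero because $B$ is not split. Since $a\,\dd b/b=(ab'/b)\,\dd b'/b'$, we may assume that $\beta:=v(b)\notin p\Gamma$. We keep $b$ fixed from now on.

\Step{2} Choose $s_2,\dots,s_n\in E^\times$ whose values complete $\bar\beta$ to a basis of $\Gamma/p\Gamma$. The $p^n$ products $b^is_2^{j_2}\cdots s_n^{j_n}$ with exponents in $\{0,\dots,p-1\}$ have distinct values modulo $p\Gamma$, so they form an $E^p$-basis of $E$. Expanding $a$ in this basis gives
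\[
a=a_0^p+\sum_{i=1}^{p-1}a_i^pb^i+a',
\]
where $pv(a_0)\geq v(a)$, and either $a'=0$ or $v(a')\notin p\Gamma+\Z\beta$. The forms $a_i^pb^i\,\dd b/b=\dd(a_i^pb^i/i)$ and $(a_0^p-a_0)\,\dd b/b$ lie in $\ker\psi$. Hence
\[
B\cong[a_0+a',b).
\]
If $v(a')<v(a_0)$, then this presentation has the required properties. Otherwise,
\[
p\,v(a_0+a')\geq p\,v(a_0)\geq v(a),
\]
and we repeat Step~2 with $a_0+a'$ in place of $a$.

\Step{3} If the process never ends, then we obtain negative elements $\gamma_0,\gamma_1,\ldots\in\Z^n$ with $p\gamma_{j+1}\geq\gamma_j$. Their most significant coordinates are integers $g_j\leq0$ with $pg_{j+1}\geq g_j$, so they eventually vanish. The same argument then applies to the next coordinate, and so on. Thus $\gamma_j=0$ for large $j$, a contradiction.
\end{proof}

The forms $\dd t_j/t_j$ are an $E$-basis of $\Omega^1_E$. Put $V=\kappa^n$, and regard $\Gamma/p\Gamma=\F_p^n$ as a subset of $V$. Every $\omega\in\Omega^1_E$ can then be written as a series $\sum_\gamma\omega_\gamma t^\gamma$ with well-ordered support and coefficients $\omega_\gamma\in V$. In this notation,
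\begin{equation}\label{EQ:d}
\dd\Big(\sum_\gamma c_\gamma t^\gamma\Big)=\sum_\gamma c_\gamma\bar\gamma\,t^\gamma,
\end{equation}
because both sides are $E^p$-linear and they agree on monomials.

\begin{lem}\label{LM:leading}
Let $\gamma\in\Gamma\smallsetminus p\Gamma$ be negative. If $\omega\in\ker\psi$ and $\omega_\delta=0$ for all $\delta<\gamma$, then $\omega_\gamma\in\kappa\bar\gamma$.
\end{lem}

\begin{proof}
Let $\Fr:V\to V$ be the additive bijection raising each coordinate to the $p$-th power. Define an additive map $\rho:\Omega^1_E\to V/\kappa\bar\gamma$ by
\[
\rho(\eta)=\sum_{j\geq0}\Fr^{-j}(\eta_{p^j\gamma})+\kappa\bar\gamma.
\]
The sum is finite, since the sequence $p^j\gamma$ is strictly decreasing and the support of $\eta$ is well-ordered. By \eqref{EQ:d}, $\rho$ vanishes on $\dd E$.

By \ref{subsec:cyclic}, $\ker\psi$ is generated by $\dd E$ and the forms
\[
\eta'=\sum_\delta\Fr(\eta_\delta)t^{p\delta}-\sum_\delta\eta_\delta t^\delta\qquad(\eta\in\Omega^1_E).
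\]
As $\gamma\notin p\Gamma$, we have
\[
\rho(\eta')=\sum_{j\geq1}\Fr^{1-j}(\eta_{p^{j-1}\gamma})-\sum_{j\geq0}\Fr^{-j}(\eta_{p^j\gamma})+\kappa\bar\gamma=0.
\]
Therefore $\rho(\omega)=0$. On the other hand, $p^j\gamma<\gamma$ for $j\geq1$, so $\rho(\omega)$ is the class of $\omega_\gamma$.
\end{proof}

We can now prove the constraint on which the counterexample rests.

\begin{prp}\label{PR:relation}
Let $B_1,\dots,B_m$ ($m\geq1$) be cyclic division $E$-algebras of degree $p$ such that $B_1\otimes\dots\otimes B_m$ is split. Then two of the planes $T(B_1),\dots,T(B_m)$ coincide, or three of them have a common nonzero vector.
\end{prp}

\begin{proof}
Write $B_i\cong[a_i,b_i)$ as in Lemma~\ref{LM:normal-form}, and let $\beta_i=v(b_i)$. Put $\gamma=\min_iv(a_i)$ and $I=\{i:v(a_i)=\gamma\}$. Then $\gamma<0$, and $\bar\gamma$ is a nonzero vector of $T(B_i)$ for every $i\in I$. We are done if $|I|\geq3$.

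By \eqref{EQ:d}, the form $\dd b_i/b_i$ is $\bar\beta_i$ plus terms with positive exponents. Thus $\omega=\sum_ia_i\,\dd b_i/b_i$ has no terms of exponent less than $\gamma$, and
\[
\omega_\gamma=\sum_{i\in I}c_i\bar\beta_i,
\]
where $c_i\in\kappa^\times$ is the leading coefficient of $a_i$. Since $\psi(\omega)=0$, Lemma~\ref{LM:leading} shows that $\bar\gamma$ and the $\bar\beta_i$ ($i\in I$) are linearly dependent over $\kappa$, and hence over $\F_p$. This is impossible if $|I|=1$. If $I=\{i,j\}$, it means that $T(B_i)=T(B_j)$.
\end{proof}

\section{Four Azumaya Algebras}\label{sec:algebras}

In this section and the next, $R$ is a local domain of characteristic $0$ containing $\zeta$, its fraction field is $K$, and $\varphi:R\to E$ is admissible for $\tau_1,\dots,\tau_{11}\in R^\times$.

\begin{construction}\label{CN:algebras}
Define $b_i,c_i\in R^\times$ for $1\leq i\leq4$ by the table
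\[
\begin{array}{c|cccc}
i&1&2&3&4\\ \hline
b_i&\tau_1&\tau_2&\tau_3&\tau_2/\tau_3\\
c_i&\tau_2&\tau_3&-\tau_1&\tau_1/\tau_3
\end{array}
\]
and put
\[
x_i=\tau_{2i+2}^{-1},\qquad y_i=\tau_{2i+3}^{-1},\qquad u_i=1+\lambda^px_i,\qquad w_i=1+\lambda^py_i.
\]
The elements $u_i,w_i$ are units because $\lambda$ is not. Let
\[
A_i=[x_i,\,c_iw_i)_R\otimes_R[y_i,\,b_i^{-1})_R.
\]
This is an Azumaya $R$-algebra of degree $p^2$.
\end{construction}

Let $F$ be a field equipped with a homomorphism $R\to F$. A \emph{balanced decomposition} over $F$ consists of central simple $F$-algebras $B_i,C_i$ of degree $p$ ($1\leq i\leq4$) such that
\begin{equation}\label{EQ:balanced}
[A_i\otimes_RF]=[B_i]+[C_i]\quad\text{for all }i,\qquad\text{and}\qquad\sum_{i=1}^4[B_i]=0.
\end{equation}
By comparing degrees, the first condition is equivalent to $A_i\otimes_RF\cong B_i\otimes_FC_i$.

\begin{thm}\label{TH:algebras}
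With the above notation:
\begin{enumerate}[label=(\roman*)]
\item There is a balanced decomposition over $K$.
\item There is no balanced decomposition over any finite extension of $E$ of degree prime to $p$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Take $B_i=(c_i,b_i)$ and $C_i=(b_iu_i,\,c_iw_i)$. By \eqref{EQ:symbol-rules} and \eqref{EQ:generic},
\begin{align*}
[B_i]+[C_i]&=\{c_i,b_i\}+\{b_i,c_i\}+\{b_i,w_i\}+\{u_i,c_iw_i\}\\
&=\{w_i,b_i^{-1}\}+\{u_i,c_iw_i\}=[A_i\otimes_RK].
\end{align*}
Furthermore,
\begin{align*}
[B_4]=\{\tau_1/\tau_3,\tau_2/\tau_3\}
&=\{\tau_1,\tau_2\}+\{\tau_3,\tau_1\}+\{\tau_2,\tau_3\}+\{\tau_3,\tau_3\}\\
&=\{\tau_1,\tau_2\}+\{\tau_2,\tau_3\}+\{\tau_3,-\tau_1\}=-[B_1]-[B_2]-[B_3].
\end{align*}

(ii) Suppose that $(B_i,C_i)_i$ is a balanced decomposition over such an extension $F$. By \ref{subsec:cyclic}, we may enlarge $F$, keeping its degree prime to $p$, so that all the $B_i$ are cyclic. By \ref{subsec:laurent}, $F$ embeds in $E^{(m)}$ for some $m$ prime to $p$. After replacing $E$ by $E^{(m)}$, we may assume that $F=E$.

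Let $e_j\in\Gamma/p\Gamma$ be the class of $v(\varphi(\tau_j))$. The vectors $e_1,\dots,e_{11}$ are linearly independent. Let $\Pi_i$ be the plane spanned by the values of $\varphi(b_i)$ and $\varphi(c_i)$. In the space of vectors $z_1e_1+z_2e_2+z_3e_3$, the planes $\Pi_1,\dots,\Pi_4$ are given by
\[
z_3=0,\qquad z_1=0,\qquad z_2=0,\qquad z_1+z_2+z_3=0,
\]
respectively. Any two of them meet in a line, and any three meet in $0$.

Since $\varphi(w_i)=1$, \eqref{EQ:special} gives
\[
A_i\otimes_RE\cong[\varphi(x_i),\varphi(c_i))\otimes[\varphi(y_i),\varphi(b_i)^{-1}).
\]
The values of $\varphi(x_i)$ and $\varphi(y_i)$ are negative. By Lemma~\ref{LM:type}, this is a division algebra of type
\[
U_i=\Pi_i\oplus\F_pe_{2i+2}\oplus\F_pe_{2i+3}.
\]
Its subalgebra $B_i$ is therefore a division algebra, and $T(B_i)\subseteq U_i$ by Lemma~\ref{LM:normal-form} and \eqref{EQ:monotone}. For $i\neq j$, we have $U_i\cap U_j=\Pi_i\cap\Pi_j$. Consequently, no two of the planes $T(B_i)$ coincide, and no three of them have a common nonzero vector. This contradicts Proposition~\ref{PR:relation}.
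\end{proof}

\section{Proof of Theorem~\ref{TH:main}}\label{sec:proof}

We now realize balanced decompositions as points of a homogeneous space.

Working over $\Z$, let $G=(\GL_{p^2})^4\times\GL_{p^4}$, and let $Z=(\mu_p)^5$ be embedded in $G$ as scalar matrices. Consider the homomorphism $(\SL_p)^8\to G$ given by
\[
(g_1,h_1,\dots,g_4,h_4)\mapsto(g_1\otimes h_1,\dots,g_4\otimes h_4,\ g_1\otimes g_2\otimes g_3\otimes g_4).
\]
A tensor product of invertible matrices is scalar only if its factors are scalar, so the preimage of $Z$ is the center $(\mu_p)^8$. The induced map $(\mu_p)^8\to Z$ is
\begin{equation}\label{EQ:center}
(z_1,z'_1,\dots,z_4,z'_4)\mapsto(z_1z'_1,\dots,z_4z'_4,\ z_1z_2z_3z_4),
\end{equation}
which is surjective with kernel $Z_0\cong(\mu_p)^3$. Let
\[
H=(\SL_p)^8/Z_0.
\]
This is a split semisimple group scheme. The monomorphism $H\to G$ is a closed immersion by \cite[Theorem~5.3.5]{Con}. Write
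\[
\overline G=G/Z,\qquad\overline H=H/Z=(\PGL_p)^8.
\]
We shall use the fact that the quotient of a reductive group scheme by a closed reductive subgroup scheme is a smooth affine scheme \cite[\S9.4, \S9.7]{Alp}.

\begin{construction}\label{CN:space}
Each $A_i$ was defined as a tensor product of two Azumaya algebras of degree $p$, and so determines a $(\PGL_p)^2$-torsor over $R$. Let $P_i$ be the torsor induced along the tensor product map
\[
(\PGL_p)^2=(\SL_p/\mu_p)^2\to\GL_{p^2}/\mu_p.
\]
Let $P$ be the right $\overline G$-torsor $P_1\times\dots\times P_4\times(\GL_{p^4}/\mu_p)$, and put
\[
Y=P/\overline H.
\]
The twist of $G$ by $P$ is $G'=\GL_1(A_1)\times\dots\times\GL_1(A_4)\times\GL_{p^4}$, and it acts on $Y$. As $\overline G$ is smooth, $P$ is \'etale-locally trivial, so $(G',Y)$ is \'etale-locally isomorphic to $(G,G/H)$.

Let $N=5p^4+1$. The action of $G'$ on $A_1\oplus\dots\oplus A_4\oplus R^{p^4}$ by left multiplication embeds $G'$ in $\GL_{N-1}$, and $g\mapsto g\oplus(\det g)^{-1}$ embeds the latter in $\SL_N$. Define
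\[
X=\SL_N\times^{G'}Y.
\]
The same procedure, applied to matrix algebras, embeds $G$ in $\SL_N$, and the two embeddings are \'etale-locally conjugate. Thus $X$ is \'etale-locally isomorphic to $\SL_N/H$. By descent, $Y$ and $X$ are smooth affine $R$-schemes.
\end{construction}

\begin{prp}\label{PR:points}
For a field $F$ with a homomorphism $R\to F$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $X(F)\neq\emptyset$;
\item $Y(F)\neq\emptyset$;
\item there is a balanced decomposition over $F$.
\end{enumerate}
\end{prp}

\begin{proof}
By Hilbert's Theorem 90 for central simple algebras, $\HH^1(F,G')$ is trivial. Since $\SL_N\times Y\to X$ is a $G'$-torsor, (a) and (b) are equivalent.

Condition (b) means that the class of $P_F$ lies in the image of $\HH^1(F,\overline H)\to\HH^1(F,\overline G)$. Consider the boundary map of the central extension $G\to\overline G$,
\[
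\partial:\HH^1(F,\overline G)\to\HH^2(F,Z)=(\Br F)[p]^5.
\]
We normalize the identification $\HH^2(F,\mu_p)=(\Br F)[p]$ so that the boundary of a $\PGL_p$-torsor is the class of the corresponding algebra. By the construction of $P$,
\[
\partial(P_F)=([A_1\otimes F],\dots,[A_4\otimes F],0).
\]
An $\overline H$-torsor over $F$ amounts to eight central simple algebras $B_1,C_1,\dots,B_4,C_4$ of degree $p$. By \eqref{EQ:center}, the boundary of the induced $\overline G$-torsor is
\[
\big([B_1]+[C_1],\dots,[B_4]+[C_4],\ [B_1]+\dots+[B_4]\big).
\]
Hence (b) implies (c). For the converse, twisting by $P_F$ identifies the fiber of $\partial$ through $P_F$ with the image of $\HH^1(F,G')$ in $\HH^1(F,G'/Z)$; see \cite[IV.4.2, IV.4.3]{Gir}. This fiber is therefore a singleton. It follows that the $\overline G$-torsor induced by a balanced decomposition is isomorphic to $P_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:main}]
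By Lemma~\ref{LM:admissible}, $R$ has units $\tau_1,\dots,\tau_{11}$ and a homomorphism $\varphi:R\to E$ admissible for them. Let $X$ be as in Construction~\ref{CN:space}. Then $X(K)\neq\emptyset$ by Theorem~\ref{TH:algebras}(i) and Proposition~\ref{PR:points}.

Let $R'$ be a finite free $R$-algebra of rank prime to $p$. The dimension of the artinian $E$-algebra $R'\otimes_RE$ is an integral combination of the degrees of its residue fields, so one of these fields, say $F$, has degree prime to $p$ over $E$. By Theorem~\ref{TH:algebras}(ii) and Proposition~\ref{PR:points}, $X(F)=\emptyset$. Hence $X(R')=\emptyset$.

Finally, $[X/\SL_N]$ is \'etale-locally the classifying stack of $H$, so it is a gerbe. All $\SL_N$-torsors over a local ring $S$ are trivial, so this gerbe has an object over a local $R$-algebra $S$ precisely when $X(S)\neq\emptyset$.
\end{proof}

\begin{remark}
If the residue field $k$ of $R$ is finite, then $\Br k=0$ and matrix algebras form a balanced decomposition over $k$. Thus $X(k)\neq\emptyset$, and by smoothness, $X$ has a point over the henselization of $R$.
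\end{remark}

\begin{remark}\label{RM:zero-cycles}
For odd $p$, the rings in Theorem~\ref{TH:main} include the local rings of $\mathbb{A}^{11}_{\Z[\zeta]}$ at points of characteristic $p$, but they are all ramified. The version of \eqref{EQ:principle} for zero-cycles does fail over unramified rings.

To see this, let $R_0$ be the completion of $\Z[\tau_1,\dots,\tau_{11}]_{(p)}$, with fraction field $K_0$ and residue field $k$, and let $R=R_0[\zeta]$. Over a complete local ring, central simple algebras over the residue field lift uniquely, up to isomorphism, to Azumaya algebras \cite[\S6]{AG}. Since $R$ and $R_0$ have the same residue field, the two factors of each $A_i$ descend to $R_0$. Construction~\ref{CN:space} and Proposition~\ref{PR:points} use only these factors, so they yield a homogeneous space $X_0$ over $R_0$. It has a point over $K_0(\zeta)$, which has degree $p-1$, and a point over a common splitting field of the $A_i$, which can be chosen to have $p$-power degree. Thus the generic fiber of $X_0$ has a zero-cycle of degree $1$. By Theorem~\ref{TH:algebras}(ii), every zero-cycle on its special fiber has degree divisible by $p$.
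\end{remark}

\section{Equivariant Compactifications}\label{sec:compactification}

Let $H\subseteq G$ be the split group schemes over $\Z$ defined in Section~\ref{sec:proof}.

\begin{cor}\label{CR:compactification}
Let $O$ be a discrete valuation ring of mixed characteristic $(0,p)$. There is no smooth proper $O$-scheme with a $G_O$-action which contains $(G/H)_O$ equivariantly as a fiberwise dense open subscheme.
\end{cor}

\begin{proof}
Suppose that $W$ is such a scheme. After enlarging $O$, we may assume that $\zeta\in O$. Let $\pi$ be a uniformizer of $O$, let $\kappa$ be an algebraic closure of $O/\pi O$, and let $R=O[\tau_1,\dots,\tau_{11}]_{(\pi)}$. This is a discrete valuation ring, and $\tau_j\mapsto t_j$ defines an admissible homomorphism $R\to E=\kappa\ls{t_1}\cdots\ls{t_{11}}$. Let $P$ and $Y$ be as in Construction~\ref{CN:space}.

The flat group scheme $Z$ acts trivially on the schematically dense open subscheme $(G/H)_O$ of the separated scheme $W$, hence on $W$. We may therefore form $\overline Y=P\times^{\overline G}W_R$. It is a smooth proper algebraic space over $R$ containing $Y$ as a fiberwise dense open subspace.

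By Theorem~\ref{TH:algebras}(i), $Y$ has a point over the fraction field of $R$. The valuative criterion extends it to an $R$-point of $\overline Y$, which gives an $E$-point of the smooth algebraic space $\overline Y_E$. The completed local ring at that point has the form $E[[s_1,\dots,s_m]]$, and its generic point maps to $Y_E$. Thus $Y$ has a point over the Laurent field $E'=E\ls{s_1}\cdots\ls{s_m}$. But $R\to E'$ is admissible, so this contradicts Theorem~\ref{TH:algebras}(ii) and Proposition~\ref{PR:points}.
\end{proof}

\section{Quadratic Forms in Residue Characteristic $2$}\label{sec:quadratic}

In this section, $p=2$. A quadratic form is \emph{nonsingular} if its polar form is unimodular. An \emph{$n$-fold Pfister form} over a local ring is a tensor product of $n-1$ bilinear forms $\langle1,b\rangle$, with $b$ a unit, and the norm form of a quadratic \'etale algebra. It is nonsingular of rank $2^n$ and represents $1$. Over fields of characteristic not $2$, this is the usual notion.

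\begin{lem}\label{LM:represents}
Let $F$ be a field of characteristic $2$, and let $q_1,q_2$ be nonsingular quadratic forms over $F$ which represent $1$. If $q$ is nonsingular, Witt equivalent to $q_1\perp-q_2$ and of rank $\operatorname{rk}q_1+\operatorname{rk}q_2-2$, then $q$ represents $1$.
\end{lem}

\begin{proof}
Choose vectors $z_j$ with $q_j(z_j)=1$. Then $z=(z_1,z_2)$ is a nonzero isotropic vector of $q_1\perp-q_2$, and by Witt cancellation, $q$ is isometric to the form induced on $z^\perp/Fz$. The polar form pairs $(z_1,0)$ with $z$ to $2q_1(z_1)=0$. Thus $(z_1,0)$ lies in $z^\perp$, and its value is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:pfister}]
By Lemma~\ref{LM:admissible}, there is $\varphi:R\to E$ admissible for some $\tau_1,\dots,\tau_{2n}\in R^\times$. For $1\leq i\leq n$, put $a_i=\tau_i$, $x_i=\tau_{n+i}^{-1}$ and $u_i=1+4x_i$. Given a nonempty subset $S\subseteq\{1,\dots,n\}$, write
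\[
a_S=\prod_{i\in S}a_i,\qquad u_S=\prod_{i\in S}u_i=1+4x_S.
\]
Here $x_S\in R$ and $x_S\equiv\sum_{i\in S}x_i\pmod4$. The binary form $N_S(y,z)=y^2+yz-x_Sz^2$ has discriminant $u_S\in R^\times$, so
\[
q=\mathop{\perp}_{S\neq\emptyset}a_SN_S
\]
is a nonsingular quadratic form of rank $2^{n+1}-2$ over $R$.

Over $K$, we have $a_SN_S\cong\langle a_S,-a_Su_S\rangle$. Therefore
\[
q_K\perp\langle1,-1\rangle\ \cong\ \bigotimes_{i=1}^n\langle1,a_i\rangle\ \perp\ -\bigotimes_{i=1}^n\langle1,a_iu_i\rangle,
\]
and $q_K$ is Witt equivalent to a difference of two $n$-fold Pfister forms.

By Lemma~\ref{LM:represents}, it remains to show that $q_E$ does not represent $1$. We suppress $\varphi$ from the notation. The value $v(x_S)$ equals $\min_{i\in S}v(x_i)$, so it is negative and does not lie in $2\Gamma$. For $(y,z)\neq(0,0)$, the values $v(y^2)$ and $v(x_Sz^2)$ are therefore distinct, and $v(yz)$ is greater than the smaller of them. Consequently,
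\[
v(a_SN_S(y,z))\equiv v(a_S)\quad\text{or}\quad v(a_S)+v(x_S)\pmod{2\Gamma}.
\]
By admissibility, these classes are nonzero, and those attached to different sets $S$ are distinct. Hence, for every nonzero vector $\xi$, exactly one summand of $q_E(\xi)$ has least value, and $v(q_E(\xi))\in\Gamma\smallsetminus2\Gamma$. In particular, $q_E(\xi)\neq1$.
\end{proof}

\begin{remark}\label{RM:symmetric}
We explain the connection with \eqref{EQ:principle} when $n=2$. Equip $\mathrm M_2(\Z)\oplus\mathrm M_2(\Z)$ with the form $\det\perp-\det$, let $z=(1,1)$, and let $M=z^\perp/\Z z$. This is a nonsingular quadratic space of rank $6$, on which $H_2=\PGL_2\times\PGL_2$ acts by conjugation. The action is faithful, because both projections $M\to\mathrm M_2(\Z)/\Z$ are surjective and the adjoint representation of $\PGL_2$ is faithful. Thus $H_2$ is a closed subgroup of $\SO(M)$, which over $\Q$ is $\SO_3\times\SO_3\subseteq\SO_6$.

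Twisting $M$ by a pair of quaternion algebras produces a form Witt equivalent to the difference of their norm forms. Hence the $\mathrm O(M)$-torsor defined by $q$ reduces to $H_2$ over $K$, but not over $R$. Its quotient by $\SO(M)$ is finite \'etale over $R$, so the $K$-point given by this reduction extends to an $R$-point. The fiber over that point is an $\SO(M)$-torsor $P_2$, and $P_2/H_2$ is a homogeneous space of $\SO(q)$ violating \eqref{EQ:principle}. In the same way, the case $n=3$ concerns the subgroup $G_2\times G_2$ of $\SO_{16}$.
\end{remark}

\begin{remark}\label{RM:limits}
Both constructions use the mixed characteristic hypothesis in an essential way. The obstructions we found over $E$ persist over $E\ls{s}$, so they cannot give a counterexample with $R=k[[s]]$ and $X$ defined over $k$. We do not know whether \eqref{EQ:principle} holds for connected reductive stabilizers when $R$ contains a field, or when $R$ is unramified of odd residue characteristic.
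\end{remark}

\begin{thebibliography}{99}

\bibitem{Alp} J.~Alper. Adequate moduli spaces and geometrically reductive group schemes. \emph{Algebr. Geom.}, 1:489--531, 2014.

\bibitem{AJ} R.~Aravire and B.~Jacob. $p$-algebras over maximally complete fields. With an appendix by J.-P.~Tignol. In \emph{Proc. Sympos. Pure Math.}, vol.~58, part~2. Amer. Math. Soc., 1995.

\bibitem{AG} M.~Auslander and O.~Goldman. The Brauer group of a commutative ring. \emph{Trans. Amer. Math. Soc.}, 97:367--409, 1960.

\bibitem{BFP} E.~Bayer-Fluckiger, U.~A.~First and R.~Parimala. On the Grothendieck--Serre conjecture for classical groups. arXiv:1911.07666.

\bibitem{Ces} K.~\v{C}esnavi\v{c}ius. Problems about torsors over regular rings. With an appendix by Y.~Zhao. arXiv:2201.06424.

\bibitem{Chap} A.~Chapman. Linkage of sets of cyclic algebras. arXiv:2104.08349.

\bibitem{CT} J.-L.~Colliot-Th\'el\`ene. Formes quadratiques sur les anneaux semi-locaux r\'eguliers. \emph{M\'em. Soc. Math. France}, 59:13--31, 1979.

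\bibitem{Con} B.~Conrad. Reductive group schemes. In \emph{Autour des sch\'emas en groupes I}, Panor. Synth\`eses 42/43. Soc. Math. France, 2014.

\bibitem{DS} C.~De~Concini and T.~A.~Springer. Compactification of symmetric varieties. \emph{Transform. Groups}, 4:273--300, 1999.

\bibitem{FP} R.~Fedorov and I.~Panin. A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields. \emph{Publ. Math. IH\'ES}, 122:169--193, 2015.

\bibitem{First} U.~A.~First. On the Gersten--Witt complex of an Azumaya algebra with involution. arXiv:2102.06264.

\bibitem{Flo} M.~Florence. Points rationnels sur les espaces homog\`enes et leurs compactifications. \emph{Transform. Groups}, 11:161--176, 2006.

\bibitem{FG} M.~Florence and P.~Gille. Residues on affine Grassmannians. arXiv:1910.14509.

\bibitem{GS} P.~Gille and T.~Szamuely. \emph{Central simple algebras and Galois cohomology}. Cambridge University Press, 2006.

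\bibitem{Gir} J.~Giraud. \emph{Cohomologie non ab\'elienne}. Springer, 1971.

\bibitem{Guo} N.~Guo. The Grothendieck--Serre conjecture over semilocal Dedekind rings. \emph{Transform. Groups}, 27:897--917, 2022.

\bibitem{Kato} K.~Kato. Swan conductors for characters of degree one in the imperfect residue field case. In \emph{Contemp. Math.}, vol.~83, pages 101--131. Amer. Math. Soc., 1989.

\bibitem{Li} S.~Li. An equivariant compactification for adjoint reductive group schemes. arXiv:2308.01715.

\bibitem{Liu} F.~Liu. The unramified Grothendieck--Serre conjecture. arXiv:2609.20015.

\bibitem{Nath} A.~Nath. Compactification of reductive group schemes. arXiv:2601.22462.

\bibitem{Nis} Y.~A.~Nisnevich. Espaces homog\`enes principaux rationnellement triviaux et arithm\'etique des sch\'emas en groupes r\'eductifs sur les anneaux de Dedekind. \emph{C. R. Acad. Sci. Paris S\'er. I}, 299:5--8, 1984.

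\bibitem{Pan09} I.~Panin. Rationally isotropic quadratic spaces are locally isotropic. \emph{Invent. Math.}, 176:397--403, 2009.

\bibitem{Pan20} I.~Panin. Proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing a field. \emph{Izv. Math.}, 84:780--795, 2020.

\bibitem{SOS} T.~Sekiguchi, F.~Oort and N.~Suwa. On the deformation of Artin--Schreier to Kummer. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 22:345--375, 1989.

\bibitem{TW} J.-P.~Tignol and A.~R.~Wadsworth. \emph{Value functions on simple algebras, and associated graded rings}. Springer, 2015.

\bibitem{Tur} A.~Tursunbaev. The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms. arXiv:2612.04284.

\bibitem{Wat} W.~C.~Waterhouse. A unified Kummer--Artin--Schreier sequence. \emph{Math. Ann.}, 277:447--451, 1987.

\end{thebibliography}

\end{document}
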